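\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{The Belief Propagation Threshold for a Single Community Is Optimal under Adaptive Linear Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a community of $K=o(n)$ nodes hidden in a random graph with side information. In sparse graphs, belief propagation is known to succeed when $\lambda\Lambda>1/e$, where $\lambda$ and $\Lambda$ measure the strength of the graph and of the side information. Below this threshold, algorithms confined to tree-like neighborhoods fail. We prove that the same threshold is the information limit of a large class of global algorithms, in sparse and dense graphs alike. These algorithms make any number of adaptively chosen noisy linear measurements of the adjacency matrix and use unlimited computation. Only the total precision spent on each edge is bounded. Above the threshold, $O(\log^* n)$ matrix--vector products recover the community. Below it, an output of size $K$ contains only $o(K)$ members, and we determine the best trade-off between detections and false alarms. In particular, $\sqrt{n/e}$ is the exact threshold of the planted clique problem in this model. For cliques of size $a\sqrt n$, the signal-to-noise ratio needed per edge is at most $n^{-1+o(1)}$ if $a>e^{-1/2}$, and is $n^{-1/2+o(1)}$ if $a<e^{-1/2}$. For Gaussian edge weights, we prove the same threshold for exact products with arbitrary vectors.
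\end{abstract}

\section{Introduction}

Finding a small, densely connected set of nodes in a random graph is a basic problem of community detection. In the single-community model, $K$ of the $n$ nodes are joined to each other with probability $p$, and all other pairs are joined with probability $q$. The case $p=1$, $q=\frac12$ is the planted clique problem.

Message passing has a sharp threshold in this model. Deshpande and Montanari~\cite{DM} find cliques larger than $\sqrt{n/e}$ in nearly linear time. In sparse graphs, belief propagation succeeds when a signal-to-noise ratio $\lambda$ exceeds $1/e$~\cite{Mon,HWX}. Saad and Nosratinia~\cite{SN} showed that side information with bounded log-likelihood ratio moves this threshold to $1/(\Lambda e)$, where $\Lambda-1$ is the chi-squared divergence of the side information. Strong side information had been treated in~\cite{KACS}.

Exhaustive search works far below these thresholds. The main question left by this line of work is therefore whether $1/e$ is a feature of one algorithm or a real barrier. The converses in~\cite{DM,Mon,HWX,SN} apply to \emph{local} algorithms, which see only a tree-like neighborhood of each node. They do not cover an algorithm that pools information from the whole graph, and they are vacuous for dense graphs.

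This paper proves a converse of a different kind. Message passing, power iteration and gradient methods all access the graph through weighted sums of edges. We allow an algorithm to request any such sums, as many as it likes, with weights that depend arbitrarily on earlier answers. Each answer carries Gaussian noise, and the total signal-to-noise ratio spent on any one edge is at most $\varepsilon^2$. Our contributions are the following, with $d=nq$.

\begin{itemize}
\item If $\lambda\Lambda<1/e$, no such algorithm recovers the community, even with $\varepsilon$ as large as $d^{-1/3-c}$, or $n^{-1/4-c}$ when $q=\frac12$. The side information may have unbounded log-likelihood ratio and may vary with $n$. For fixed side information, we find the exact optimal detection curve below the threshold.
\item If $\lambda\Lambda>1/e$, then $O(\log^* n)$ matrix--vector products with $\varepsilon=d^{-1/2+o(1)}$ recover the community, at every density.
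\item For the planted clique problem, the exponent $1/4$ is optimal. Thus $\sqrt{n/e}$ is the threshold throughout the polynomial range of budgets between $n^{-1/2}$ and $n^{-1/4}$, and it disappears beyond that range.
\item For Gaussian edge weights, the converse needs neither noise nor a budget. It holds for polynomially many exact products with arbitrary vectors, down to $K$ of order $\sqrt n$.
\end{itemize}

We now compare these results with other evidence for the threshold. Celentano, Montanari and Wu~\cite{CMW} and Montanari and Wu~\cite{MW} proved that approximate message passing is optimal among first-order methods with a constant number of iterations, for priors that do not vary with $n$. Simchowitz, El Alaoui and Recht~\cite{SER} proved lower bounds on adaptive matrix--vector products for spiked Gaussian matrices with an isotropic spike. Lower bounds for planted cliques or bicliques are known for statistical queries~\cite{FGRVX}, edge probes~\cite{RS} and linear sketches~\cite{RWYZ}. They concern $K=o(\sqrt n)$ and do not identify a constant.

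Sohn and Wein~\cite{SW} obtained the constant $1/e$ for low-degree polynomials, without side information; see~\cite{Li,FJSW} for recent results on fixed priors. For the planted clique problem, their bound applies only to constant degree. They also note that a matching polynomial-time algorithm for general densities did not seem to be known. Theorem~\ref{thm:ach} gives one when $p/q$ is bounded. To our knowledge, Theorem~\ref{thm:conv} is the first converse at the constant $\sqrt{n/e}$ for the planted clique problem that allows polynomially many rounds of adaptivity.

Our converses are unconditional, but they concern the stated measurement models and not all efficient algorithms. For the planted clique problem some restriction is unavoidable, because slower polynomial-time algorithms do go below $\sqrt{n/e}$~\cite{AKS,KM}.

\section{System Model and Definitions}

The community $C^*$ is a uniformly random $K$-subset of $[n]$, with indicator vector $x$. Given $C^*$, the edge indicators $G_e$, indexed by unordered pairs $e$, are independent Bernoulli variables. Their means are $p_e=p$ if $e\subset C^*$ and $p_e=q$ otherwise. Each node $i$ independently carries side information $y_i$, with law $V$ if $i\in C^*$ and law $U$ otherwise. We assume $V\ll U$ and set
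\[
\ell=\frac{dV}{dU},\qquad \Lambda=\E_U[\ell^2]\in[1,\infty].
\]
The case without side information is $\Lambda=1$.

Throughout, $K\to\infty$, $\kappa=K/n\to0$, $d=nq\to\infty$, $q\le\frac12$, $p\ge q$ and $p/q=O(1)$. We allow $p=1$. Define
\[
s=\sqrt{q(1-q)},\qquad \chi=\frac{p-q}{s},\qquad \lambda=\frac{\chi^2K^2}{n}.
\]
When $q\to0$, this $\lambda$ agrees asymptotically with the one in~\cite{SN}. Note that $\chi=O(1)$ and $K(p-q)=s\sqrt{\lambda n}\le\sqrt{\lambda d}$.

\begin{definition}
An \emph{algorithm with budget $\varepsilon$} knows the parameters and all the side information, and may use internal randomness. At steps $t=1,\dots,m$ it chooses real weights $b_t=(b_{t,e})_e$, as any measurable function of what it has seen, and receives
\[
O_t=\sum_e b_{t,e}G_e+Z_t,
\]
where the $Z_t$ are independent standard Gaussian variables. For every possible sequence of answers and every pair $e$, the weights must satisfy $\sum_t b_{t,e}^2\le\varepsilon^2$. The number $m$ is finite but arbitrary. At the end, the algorithm outputs a set $\hat C$.
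\end{definition}

For example, let $v$ have entries in $[-1,1]$. The entries of $Gv$ fluctuate on a scale of at most $\sqrt d$. Measuring all of them with noise of standard deviation $\sigma\sqrt d$ uses at most $2/(\sigma^2d)$ of the allowance $\varepsilon^2$. General measurements need not be of this row-by-row form.

An algorithm achieves \emph{weak recovery} if $|\hat C\triangle C^*|/K\to0$ in probability. For $0\le\rho<1/e$, let $\tau^*(\rho)\in[0,1)$ be the smaller solution of
\[
\tau=\rho e^{\tau}.
\]
Then $\rho e^\tau<\tau$ for all $\tau\in(\tau^*(\rho),1]$. Let $\beta_\tau(\alpha)$ be the largest power of a level-$\alpha$ test of $U\otimes\mathcal N(0,1)$ against $V\otimes\mathcal N(\sqrt\tau,1)$. This function is concave in $\alpha$, and jointly continuous for $\alpha\in(0,1)$.

\section{Noisy Linear Measurements}

\subsection{Converse}

\begin{Theorem}[Converse]\label{thm:conv}
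Suppose that $\limsup\lambda\Lambda<1/e$, and that for a fixed $c>0$,
\begin{equation}\label{eq:budget}
\varepsilon\le d^{-1/3-c},\qquad\text{or}\qquad q=\tfrac12\ \text{ and }\ \varepsilon\le n^{-1/4-c}.
\end{equation}
Consider any algorithm with budget $\varepsilon$ that outputs at most $\alpha n$ nodes.
\begin{enumerate}
\item[(a)] For arbitrary $U$, $V$ and $\alpha$, which may depend on $n$,
\[
\frac{\E|\hat C\cap C^*|}{K}\le12\sqrt{\Lambda\alpha}+o(1).
\]
In particular, weak recovery is impossible if $\Lambda K/n\to0$.
\item[(b)] If $U$, $V$ and $\alpha\in(0,1)$ are fixed and $\lambda\to\lambda_0$, then
\[
\limsup_{n\to\infty}\frac{\E|\hat C\cap C^*|}{K}\le\beta_{\tau^*(\lambda_0\Lambda)}(\alpha).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

The proof plays two facts against each other. Suppose that no unit vector exposed by the measurements so far has correlation more than $\sqrt\tau/\chi$ with $x$. Then the answers reveal no more about any $k$ labels than $k$ Gaussian channels of signal-to-noise ratio $\tau$. A $k$-th moment calculation then shows that the \emph{next} vector has correlation at most about $\sqrt{\lambda\Lambda e^\tau}/\chi$. If $\lambda\Lambda e^\tau<\tau$, there can be no first step at which the level $\tau$ is crossed. The argument is applied once, at a stopping time, so errors do not accumulate over the steps.

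\begin{Remark}
The budget must be imposed on each edge and not only on average. An algorithm that concentrates its effort on $O(n\log^2n)$ pairs can find a clique of any size $a\sqrt n$ by exhaustive search~\cite{RS}.
\end{Remark}

\subsection{Achievability}

A \emph{round} is one noisy product of a vector with a submatrix of $G$. Let $\log^*$ denote the iterated logarithm.

\begin{Theorem}[Achievability]\label{thm:ach}
Let $U$ and $V$ be fixed, and let $\lambda\to\lambda_0\in(0,\infty)$.
\begin{enumerate}
\item[(a)] If $\lambda_0\Lambda>1/e$, with $\Lambda=\infty$ allowed, then weak recovery is achieved in $O(\log^*n)$ rounds with $\varepsilon^2=\log^3(n/K)/d$.
\item[(b)] If $\lambda_0\Lambda<1/e$, then for every fixed $\alpha$ the bound in Theorem~\ref{thm:conv}(b) is approached arbitrarily closely by algorithms with $O(1)$ rounds and $\varepsilon^2=O(1/d)$.
\end{enumerate}
\end{Theorem}

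\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

\begin{Remark}
Since $n/K=O(\sqrt d)$ here, these budgets satisfy~\eqref{eq:budget}, and the two theorems match. On a graph that is given explicitly, the algorithm in (a) takes $O((n+\sum_eG_e)\log^*n)$ arithmetic operations. It does not need the sparsity condition of~\cite{HWX,SN}.
\end{Remark}

\subsection{The Planted Clique Problem}

\begin{Corollary}\label{cor:pc}
Let $p=1$, $q=\frac12$ and $K=\lfloor a\sqrt n\rfloor$, with $a>0$ and the side information fixed.
\begin{enumerate}
\item[(a)] If $a^2\Lambda>1/e$, weak recovery is possible with $\varepsilon^2=O(n^{-1}\log^3n)$.
\item[(b)] If $a^2\Lambda<1/e$ and $\varepsilon^2\le n^{-1/2-c}$, then any output of $o(n)$ nodes contains $o(K)$ clique nodes in expectation.
\item[(c)] For every $a>0$, weak recovery is possible with $\varepsilon^2=n^{-1/2}\log^2n$.
\end{enumerate}
\end{Corollary}

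\begin{proof}
Here $\lambda\to a^2$, so (a) and (b) follow from the two theorems. For (c), measure each pair once with weight $\varepsilon$. This gives $\tilde G_e=G_e+Z_e/\varepsilon$, and the variables $\tilde G_e-p_e$ are independent and sub-Gaussian with variance proxy $2/\varepsilon^2$. By a union bound, with high probability their sum over the pairs inside every $K$-set is $O(K\sqrt{K\log n}/\varepsilon)=o(K^2)$. Hence the $K$-set $\hat C$ that maximizes $\sum_{e\subset\hat C}\tilde G_e$ satisfies $|\hat C\cap C^*|=K-o(K)$.
\end{proof}

In particular, without side information, $O(\log^*n)$ rounds find a clique larger than $(1+\delta)\sqrt{n/e}$. In contrast, $n^{1/2-c}$ adaptive products with vectors in $[-1,1]^n$, each with entrywise noise $\sigma\sqrt n$ for an arbitrarily small fixed $\sigma$, cannot find a clique smaller than $(1-\delta)\sqrt{n/e}$.

\section{Exact Matrix--Vector Products}

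In this section the graph is replaced by the matrix $Y=\mu xx^{\mathsf T}+W$. The matrix $W$ is symmetric, with independent centered Gaussian entries of variance $1$ above the diagonal and $2$ on it. We set $\lambda=\mu^2K^2/n$. At each step the algorithm chooses an arbitrary $v\in\R^n$ and receives $Yv$ exactly.

\begin{Theorem}\label{thm:gauss}
Let $\mu=O(1)$, $K=o(n)$ and $\lambda\to\lambda_0\in(0,\infty)$. Let $U$ and $V$ be fixed, with $\E_U[\ell^r]<\infty$ for all $r$.
\begin{enumerate}
\item[(a)] Suppose that $\lambda_0\Lambda<1/e$, and that the algorithm makes $m$ products, where $m=O(K^2/n)$ or $m\le K^{1/2-c}$ for a fixed $c>0$. Then for every $\tau>\tau^*(\lambda_0\Lambda)$, any unit vector $v$ that it outputs satisfies $\mu|\ip vx|\le\sqrt\tau$ with probability tending to one. In particular, any output of $o(n)$ nodes contains $o(K)$ members with high probability.
\item[(b)] If $\lambda_0\Lambda>1/e$, then $O(\log^*n)$ products achieve weak recovery.
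\end{enumerate}
\end{Theorem}

\begin{proof}
See Appendix~\ref{app:gauss}. Without side information, achievability at this threshold is due to~\cite{HWXsub}.
\end{proof}

\section{Conclusion}

The threshold $\lambda\Lambda=1/e$ is not an artifact of locality. It is the exact limit of adaptive linear measurements over a polynomial range of precisions, and for the planted clique problem that range is the largest possible. We have not treated the critical case $\lambda\Lambda=1/e$. We also do not claim that the exponent $1/3$ in~\eqref{eq:budget}, or the number of products in Theorem~\ref{thm:gauss}, is optimal.

\appendices

\section{Auxiliary Lemmas}

The first lemma bounds products of stopped likelihood ratios. Truncated likelihood ratios were used for adaptive Gaussian queries in~\cite{SER}.

\begin{lemma}\label{lem:gauss}
Let $\xi$ be a standard Gaussian vector. Suppose that vectors $a_1,\dots,a_m$ are chosen adaptively and that $\ip{a_t}{\xi+\theta}$ is observed at step $t$. Let $\Pi_t$ be the projection onto the span of $a_1,\dots,a_t$. Let $L_t(\theta)$ be the likelihood ratio of the first $t$ observations against $\theta=0$. Let $N_1,\dots,N_r\le m$ be stopping times, and let $c_{ij}$ be constants with $\ip{\Pi_t\theta_i}{\Pi_t\theta_j}\le c_{ij}$ at $t=\min(N_i,N_j)$. Then, under $\theta=0$,
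\[
\E\prod_{i}L_{N_i}(\theta_i)\le\exp\Big(\sum_{i<j}c_{ij}\Big).
\]
\end{lemma}

\begin{proof}
By Gram--Schmidt we may take the nonzero $a_t$ to be orthonormal. Under $\theta=0$ the observations $\zeta_t$ are then independent standard Gaussians. Under $\theta$ they have the predictable means $g_t(\theta)=\ip{a_t}\theta$. Thus
\[
L_t(\theta)=\exp\sum_{j\le t}\big(g_j(\theta)\zeta_j-\tfrac12g_j(\theta)^2\big),\qquad
\sum_{j\le t}g_j(\theta)g_j(\theta')=\ip{\Pi_t\theta}{\Pi_t\theta'}.
\]
The product of the stopped ratios equals an exponential martingale of mean one, multiplied by the exponential of the sum of these cross terms.
\end{proof}

We next record the effect of changing one entry of $G$. Suppose that the entries are independent real random variables, and put
\[
N_e=\sum_tb_{t,e}Z_t,\qquad Q_e=\sum_tb_{t,e}^2,\qquad h_e(\delta)=\exp\big(\delta N_e-\tfrac12\delta^2Q_e\big).
\]
Adding $\delta$ to $G_e$ multiplies the density of the answers by $h_e(\delta)$. So for every bounded function $f$ of the answers,
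\begin{equation}\label{eq:flip}
\E[f\mid G_e=a]=\E\big[f\,h_e(a-G_e)\big],
\end{equation}
where the left side is the expectation with the entry $e$ set to $a$.

Given $G$, the variable $N_e$ is a martingale with Gaussian increments and $Q_e\le\varepsilon^2$, so it is sub-Gaussian with variance proxy $\varepsilon^2$. The derivatives of $h_e$ satisfy $|h_e^{(j)}(\delta)|\le C_jh_e(\delta)(|N_e|+|\delta|\varepsilon^2+\varepsilon)^j$. If $G_e$ is Bernoulli, or Gaussian with bounded mean and variance, or a mixture of the two, it follows that for small $\varepsilon$
\begin{equation}\label{eq:deriv}
\big\|h_e^{(j)}(a-G_e)\big\|_{L^r}\le C\varepsilon^je^{C\varepsilon^2a^2},\qquad C=C(j,r).
\end{equation}

For a set $I$ of nodes, let $E_I$ be the set of pairs that meet $I$. The next lemma is a multiplicative form of Lindeberg's replacement method (see~\cite{Cha}).

\begin{lemma}\label{lem:replace}
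Fix $k$ and $A$, and assume $\lambda\le1$ and~\eqref{eq:budget}. Let $|I|\le k$. Fix the side information, the internal randomness, and the entries $G_e$ with $e\notin E_I$. Let $p_e\in\{p,q\}$ for $e\in E_I$, with $p_e\ne q$ for at most $kK$ pairs. Write $\E$ when these entries are independent $\mathrm{Bernoulli}(p_e)$, and $\tilde\E$ when they are independent $\mathcal N(p_e,s^2)$. Then, uniformly over functions $f$ of the answers with values in $[0,1]$,
\[
\E f\le2\tilde\E f+O(d^{-A}),\qquad \tilde\E f\le2\E f+O(d^{-A}),\qquad |\E f-\tilde\E f|=o(1).
\]
\end{lemma}

\begin{proof}
Let $\nu_e$ and $\tilde\nu_e$ be the two laws. For $z\in[0,1]$, let $F(z)=\E_zf$ be the expectation when the entries have laws $(1-z)\nu_e+z\tilde\nu_e$. By~\eqref{eq:flip},
\[
F'(z)=\E_z[f\mathcal S],\qquad \mathcal S=\sum_{e\in E_I}\int h_e(a-G_e)\,(\tilde\nu_e-\nu_e)(da).
\]
Let $J=3$ in the first case of~\eqref{eq:budget} and $J=4$ in the second. Expand $h_e(a-G_e)$ in powers of $a$ up to order $J-1$.

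If $p_e=q$, the moments of $\nu_e$ and $\tilde\nu_e$ of order less than $J$ agree. If $p_e=p$, the means agree and the other moments of order less than $J$ differ by $O(p-q)$. In both cases $\int|a|^Je^{C\varepsilon^2a^2}(\nu_e+\tilde\nu_e)(da)=O(q)$. Since $|E_I|\le kn$, the bound~\eqref{eq:deriv} and the triangle inequality give, for every fixed $r$,
\[
\|\mathcal S\|_{L^r}=O\big(K(p-q)\varepsilon^2+d\varepsilon^J\big)=O(d^{-c}).
\]
By H\"older's inequality, $|F'|\le O(d^{-c})F^{1-1/r}$. Hence $|F(1)^{1/r}-F(0)^{1/r}|=O(d^{-c})$. Take $r\ge A/c$ and use $(a+b)^r\le2a^r+C_rb^r$ for $a,b\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

Let $\rho=\limsup\lambda\Lambda$ and fix $\tau\in(\tau^*(\rho),1]$. We may assume $\lambda\le1$. Put $\eta=s\varepsilon$, and note that $\chi\eta=(p-q)\varepsilon\to0$.

For a set $I$ of nodes, let $B_t$ be the matrix whose columns are $sb_1,\dots,sb_t$, restricted to $E_I$. For $\theta\in\R^{E_I}$ define
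\[
|\theta|_{I,t}=\max\big\{\ip{B_t\phi}{\theta}:\ \phi\in\R^t,\ \|B_t\phi\|^2+\|\phi\|^2\le1\big\}.
\]
This is the length of the projection of $(\theta,0)$ onto the span of the vectors $(B_t\phi,\phi)$. It is therefore a Hilbertian seminorm. It is nondecreasing in $t$ and is determined by the first $t-1$ answers. By the budget constraint, every vector $\omega=B_t\phi$ in the maximum satisfies
\begin{equation}\label{eq:omega}
\|\omega\|\le1,\qquad\|\omega\|_\infty\le\eta .
\end{equation}

For $z\in\R^n$, let $\theta_I(z)\in\R^{E_I}$ have entry $\chi z_j$ on each pair $\{u,j\}$ with $u\in I$ and $j\notin I$, and entry $0$ on the pairs inside $I$. It does not depend on the coordinates of $z$ in $I$.

\subsection{The Information about a Few Labels}

\begin{lemma}\label{lem:few}
Fix $j\ge1$ and $A$. Let $I$ and $D$ be disjoint sets with $|I|=j$ and $|D|=K-j$. Write $\E^1$ when the community is $D\cup I$, and $\E^0$ when it is $D$. Let $N$ be a stopping time. Let $f\in[0,1]$ be a function of the side information, the internal randomness and the first $N$ answers, which vanishes unless $|\theta_I(\one_D)|_{I,N}^2\le j\tau$. Then, for large $n$,
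\[
\E^1f\le5(\Lambda e^\tau)^{j/2}\big(\E^0f^2\big)^{1/2}+O(d^{-A}).
\]
\end{lemma}

\begin{proof}
Condition on the side information, the internal randomness and the entries outside $E_I$. Replace the entries in $E_I$ by Gaussians, as in Lemma~\ref{lem:replace}.

The variables $(G_e-q)/s$ for $e\in E_I$, together with $Z_1,\dots,Z_m$, then form a standard Gaussian vector under hypothesis $0$. Under hypothesis $1$ this vector is shifted by $(\theta,0)$, where $\theta$ equals $\theta_I(\one_D)$ plus $\chi$ on each pair inside $I$. Up to known constants, the answers are adaptively chosen linear functionals of this vector. In the notation of Lemma~\ref{lem:gauss}, and by~\eqref{eq:omega},
\begin{equation}\label{eq:energy}
\|\Pi_t(\theta,0)\|=|\theta|_{I,t}\le|\theta_I(\one_D)|_{I,t}+j^2\chi\eta .
\end{equation}

Let $N^*$ be the last $t\le m$ with $|\theta|_{I,t}^2\le j\tau+1$. This is a stopping time, because $|\theta|_{I,t+1}$ is known at time $t$. By~\eqref{eq:energy}, $N\le N^*$ wherever $f>0$. Cauchy--Schwarz and Lemma~\ref{lem:gauss} give
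\[
\tilde\E^1f=\tilde\E^0\big[fL_{\min(N,N^*)}\big]\le e^{(j\tau+1)/2}\big(\tilde\E^0f^2\big)^{1/2}.
\]
Apply Lemma~\ref{lem:replace} to both sides, using the exponent $2A$. Conditionally,
\[
\E^1f\le2\sqrt{2e}\,e^{j\tau/2}\big(\E^0f^2\big)^{1/2}+O(d^{-A}).
\]
The conditioning variables have the same law under the two hypotheses, except for $(y_u)_{u\in I}$. The likelihood ratio of these has second moment $\Lambda^j$. One more application of Cauchy--Schwarz finishes the proof, since $2\sqrt{2e}<5$.
\end{proof}

\subsection{The Level $\tau$ Is Never Crossed}

\begin{lemma}\label{lem:main}
With probability tending to one, $|\theta_{\{u\}}(x)|_{\{u\},m}^2\le\tau$ for all nodes $u$.
\end{lemma}

\begin{proof}
Choose $0<\gamma<\sqrt\tau/4$ with $\rho e^\tau<(\sqrt\tau-4\gamma)^2$. Fix an integer $k$ and define the seminorm
\[
\|z\|_t=\max_{1\le|I|\le k}|I|^{-1/2}\,|\theta_I(z)|_{I,t}.
\]
We will show that
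\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\Prob\big(\|x\|_m>\sqrt\tau\big)\le8\left(\frac{\rho e^\tau}{(\sqrt\tau-4\gamma)^2}\right)^{k/2}.
\end{equation}
The lemma follows on letting $k\to\infty$.

\emph{Step 1: sampling the community.} Let $S$ contain each node independently with probability $\gamma$. This set is used only in the analysis, and it is independent of everything else. Put $\hat x=\gamma^{-1}\one_{C^*\cap S}$. We claim that the event $\mathcal A=\{\|\hat x-x\|_m\le\gamma\}$ has probability tending to one.

Condition on $x$ and on all the weights, and fix $I$. The vector $\theta_I(\hat x-x)$ is a sum of $K$ independent centered vectors. By~\eqref{eq:omega}, each has seminorm at most $k\chi\eta/\gamma$. Moreover,
\[
K\chi^2\eta^2=(p-q)\cdot K(p-q)\varepsilon^2=O(qd^{-c})=O(n^{-c}),
\]
where we assume $c\le1$. So $|\theta_I(\hat x-x)|_{I,m}$ has second moment $o(1)$. By the bounded differences inequality, it exceeds $\gamma$ with probability at most $e^{-\Omega(n^c)}$. A union bound over $I$ proves the claim.

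\emph{Step 2: the first crossing.} Let $T$ be the first $t\le m$ with $\|\hat x\|_t>\sqrt\tau-\gamma$, and let $T=m+1$ if there is none. Then $T-1$ is a stopping time once $C^*\cap S$ is given. On $\mathcal A$ we have $\|x\|_{T-1}\le\sqrt\tau$. It therefore suffices to bound $\Prob(\mathcal A,\,T\le m)$.

If $T>m$, put $w=0$. If $T\le m$, choose measurably a set $I_0$ and a vector $\omega$ that attain the maximum in $\|\hat x\|_T$, and put
\[
w_j=\Big(\sum_{u\in I_0}\omega_{\{u,j\}}^2\Big)^{1/2}\quad(j\notin I_0),\qquad w_j=0\quad(j\in I_0).
\]
Thus $w$ is a function of $C^*\cap S$ and of what the algorithm has seen before step $T$. By~\eqref{eq:omega}, $\|w\|\le1$ and $\|w\|_\infty\le\sqrt k\,\eta$.

We have $\one_{C^*\setminus S}=(1-\gamma)\hat x+(x-\hat x)$. So on $\mathcal A\cap\{T\le m\}$, Cauchy--Schwarz gives
\[
\chi\sum_{j\in C^*\setminus S}w_j\ \ge\ |I_0|^{-1/2}\ip{\omega}{\theta_{I_0}(\one_{C^*\setminus S})}\ \ge\ (1-\gamma)(\sqrt\tau-\gamma)-\gamma\ \ge\ \sqrt\tau-3\gamma .
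\]
Each term $\chi w_j$ is $o(1)$. Let $I$ now range over ordered $k$-tuples of distinct nodes, and write $w^I=\prod_{u\in I}w_u$. For large $n$ it follows that
\begin{equation}\label{eq:moment}
(\sqrt\tau-4\gamma)^k\,\Prob(\mathcal A,\,T\le m)\le\chi^k\sum_I\E\Big[\one\{I\subset C^*\setminus S\}\,w^I\,\one\{\|x\|_{T-1}\le\sqrt\tau\}\Big].
\end{equation}

\emph{Step 3: removing $k$ members.} Fix $I$. The event $I\subset C^*$ has probability at most $\kappa^k$. Given this event, $D=C^*\setminus I$ is a uniform $(K-k)$-subset of $[n]\setminus I$. If also $I\cap S=\emptyset$, then $C^*\cap S=D\cap S$. So we may compute $T$ and $w$ from $D\cap S$, and then drop the condition $I\cap S=\emptyset$.

For fixed $D$ and $S$, apply Lemma~\ref{lem:few} with $N=T-1$ and
\[
f=(\sqrt k\,\eta)^{-k}\,w^I\,\one\big\{|\theta_I(\one_D)|_{I,T-1}^2\le k\tau\big\}.
\]
After averaging over $D$ and $S$, the expectation indexed by $I$ in~\eqref{eq:moment} is at most
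\[
\kappa^k\Big(5(\Lambda e^\tau)^{k/2}\,\E'\big[(w^I)^2\ \big|\ I\cap C^*=\emptyset\big]^{1/2}+O(\eta^kd^{-A})\Big).
\]
Here $\E'$ refers to the model with a uniform community of size $K-k$, in which the same algorithm is run and $w$ is defined by the same rule. This law does not depend on $I$.

The conditioning event has probability at least $1-k\kappa\ge\frac12$. Also $\sum_I(w^I)^2\le\|w\|^{2k}\le1$. By Cauchy--Schwarz over the at most $n^k$ tuples, the right side of~\eqref{eq:moment} is at most
\[
5\sqrt2\,\big(\chi^2\kappa^2n\,\Lambda e^\tau\big)^{k/2}+O\big((\chi K\eta)^kd^{-A}\big).
\]
Now $\chi^2\kappa^2n=\lambda$ and $\chi K\eta\le\sqrt d$. Taking $A=k$ proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Parts (a) and (b)}

Let $f_u$ be the indicator that $u\in\hat C$ and $|\theta_{\{u\}}(x)|^2_{\{u\},m}\le\tau$. Let $\E_u^1$ and $\E_u^0$ be the expectations in Lemma~\ref{lem:few} for $I=\{u\}$, averaged over a uniform $D$. Lemma~\ref{lem:main} gives the first inequality below. The second follows from $|\hat C|\le\alpha n$, by comparison with the model of community size $K-1$ as in Step 3:
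\begin{equation}\label{eq:two}
\frac{\E|\hat C\cap C^*|}K\le\frac1n\sum_u\E^1_uf_u+o(1),\qquad\frac1n\sum_u\E_u^0f_u\le\frac{\alpha}{1-\kappa}.
\end{equation}
By Lemma~\ref{lem:few} and Cauchy--Schwarz, the first average is at most $5\sqrt{2e\Lambda\alpha}+o(1)$. This proves the bound in (a). An algorithm that achieves weak recovery still does so if outputs of more than $2K$ nodes are discarded. Taking $\alpha=2\kappa$ therefore gives the last claim of (a).

For (b), fix $\tau'>\tau$ and consider the Gaussian experiment in the proof of Lemma~\ref{lem:few}, now without conditioning on $y_u$. Stop it just before $|\theta|^2_{\{u\},t}$ exceeds $\tau'$. By~\eqref{eq:energy}, $f_u$ is a function of the stopped experiment. Then add one Gaussian observation whose squared mean shift is the unused part of $\tau'$. This is the Gaussian composition argument familiar from differential privacy~\cite{DRS}.

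The squared predictable means now sum to exactly $\tau'$. So under hypothesis $0$, the log-likelihood ratio of the answers is $\mathcal N(-\tau'/2,\tau')$ and is independent of $y_u$. By the Neyman--Pearson lemma, $\tilde\E^1f_u\le\beta_{\tau'}(\tilde\E^0f_u)$. Lemma~\ref{lem:replace}, the concavity of $\beta_{\tau'}$ and~\eqref{eq:two} now give
\[
\E|\hat C\cap C^*|/K\le\beta_{\tau'}(\alpha+o(1))+o(1).
\]
Letting $\tau$ and $\tau'$ decrease to $\tau^*(\lambda_0\Lambda)$ proves (b). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

The algorithm has two phases. The first is an orthogonalized form of approximate message passing, in the spirit of~\cite{Bol,BM,MW}. The second amplifies its output on fresh edges, an idea that goes back to~\cite{DGP,DM,HWX}. We analyze both directly, since we need sparse and dense graphs and a vanishing fraction of members.

\subsection{The First Phase}

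Let $\tau_0=0$ and $\tau_{t+1}=\lambda_0\Lambda e^{\tau_t}$. This sequence tends to $\tau^*(\lambda_0\Lambda)$ if $\lambda_0\Lambda<1/e$, and to $\infty$ if $\lambda_0\Lambda>1/e$.

\begin{lemma}\label{lem:se}
Fix $t_0\ge1$ and $\vartheta<\tau_{t_0}$. There are a constant $\vartheta'\ge\vartheta$ and an algorithm with $t_0$ rounds and $\varepsilon^2=O(1/d)$ that computes $z\in\R^n$ with the following property. The empirical law of $(\ell(y_u),z_u)$ converges weakly in probability. Over non-members, the limit is the law of $(\ell(y),Z)$ with $y\sim U$. Over members, it is the law of $(\ell(y),Z+\sqrt{\vartheta'})$ with $y\sim V$. Here $Z$ is a standard Gaussian independent of $y$.
\end{lemma}

\begin{proof}
\emph{Step 1: the algorithm.} Fix a small $\gamma>0$ and draw independent random signs $\xi_{t,u}$. Let $\hat G$ have entries $(G_{ij}-q)/s$ off the diagonal and $0$ on it. Start from $z^0=0$ and $\vartheta_0=0$. In round $t$, put
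\[
F_{t,u}=\min\Big\{\gamma^{-1},\ \ell(y_u)\,e^{\sqrt{\vartheta_{t-1}}\,z_u^{t-1}-\vartheta_{t-1}/2}\Big\},\qquad f_{t,u}=\frac{F_{t,u}+\gamma\xi_{t,u}}{\sqrt n}.
\]
Let $v_1,\dots,v_t$ be the Gram--Schmidt orthonormalization of $f_1,\dots,f_t$, and let $P_t$ be the projection onto their span. Abort if the Gram matrix of $f_1,\dots,f_t$ has an eigenvalue below $\gamma^2/2$. Otherwise $\|v_t\|_\infty=O(n^{-1/2})$.

Measure row $i$ with weight $v_{t,j}/(\gamma s)$ on the pair $\{i,j\}$, for every $i$. This uses $O(1/d)$ of the budget and, after centering and scaling, returns $\hat Gv_t+\gamma Z_t$, with $Z_t$ a standard Gaussian vector. Put
\[
R_t=(\mathrm{Id}-P_t)(\hat Gv_t+\gamma Z_t),\qquad
\vartheta_t=\frac{\sum_{r\le t}a_r^2}{1+\gamma^2},\qquad
z^t=\frac{\sum_{r\le t}a_rR_r}{(1+\gamma^2)\sqrt{\vartheta_t}},
\]
where the constants $a_r$ are defined next.

We prove the following by induction on $t$. The probability of aborting tends to zero, and $\chi\ip x{v_t}$ converges in probability to a constant $a_t$. Over the nodes with a given label $x_u$, the empirical law of $\ell(y_u)$, the signs and $R_{1,u},\dots,R_{t,u}$ converges to a product law, in which $R_{r,u}\sim\mathcal N(a_rx_u,1+\gamma^2)$. The case $t=0$ is the law of large numbers.

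Assume the claim up to $t-1$. Let $\E_0$ and $\E_1$ denote the limiting averages over non-members and members. Since $K=o(n)$, the Gram matrix converges to $(\E_0[F_rF_{r'}])_{r,r'}+\gamma^2\mathrm{Id}$. Also $\chi\ip x{f_r}\to\sqrt{\lambda_0}\,\E_1F_r$. This gives the first two assertions for round $t$. Since $f_t$ lies in the range of $P_t$, it also gives
\begin{equation}\label{eq:growth}
(1+\gamma^2)\vartheta_t=\lim\chi^2\|P_tx\|^2\ge\frac{\lambda_0(\E_1F_t)^2}{\E_0F_t^2+\gamma^2}\ge\frac{\lambda_0(\E_1F_t)^2}{\E_1F_t+\gamma^2}.
\end{equation}
The last step holds because $F_t$ is at most the likelihood ratio between the two limit laws of $(\ell(y_u),z_u^{t-1})$.

\emph{Step 2: the new residual is Gaussian.} Condition on $x$. Fix nodes $u\ne u'$ and real numbers $t_1,t_2$. Let $g$ be a function of everything seen before round $t$, with $|g|\le1$ and $g=0$ if the algorithm aborts in round $t$ or earlier. Put
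\[
h=(\mathrm{Id}-P_t)(t_1\one_{\{u\}}+t_2\one_{\{u'\}}),\qquad D=hv_t^{\mathsf T}+v_th^{\mathsf T},\qquad X=\frac1s\sum_eD_e(G_e-p_e).
\]
The entries of $h$ are $O(1)$ at $u$ and $u'$, and $O(1/n)$ elsewhere. So $|D_e|\le\bar D_e$, where $\bar D_e=O(n^{-1/2})$ if $e$ meets $\{u,u'\}$ and $\bar D_e=O(n^{-3/2})$ otherwise. Therefore
\[
\sum_e\bar D_e=O(\sqrt n),\qquad\chi\sum_{e\subset C^*}\bar D_e=O(1),\qquad\sum_eD_e^2=t_1^2+t_2^2+o(1).
\]
Moreover,
\begin{equation}\label{eq:resid}
t_1R_{t,u}+t_2R_{t,u'}=X+\gamma\ip h{Z_t}+(t_1x_u+t_2x_{u'})\,\chi\ip x{v_t}+o(1).
\end{equation}

We identify the law of $X$ by Stein's method. For $\sigma\in[0,1]$ let $\psi(\sigma)=\E[ge^{\mathrm i\sigma X}]$ and $H_e=gD_ee^{\mathrm i\sigma X}$. Let $N_e$ be as in~\eqref{eq:flip}, for the rounds before $t$:
\[
N_{\{i,j\}}=\frac1{\gamma s}\sum_{r<t}(v_{r,j}Z_{r,i}+v_{r,i}Z_{r,j}).
\]
Adding $\delta$ to $G_e$ while keeping the answers fixed multiplies $H_e$ by $e^{\mathrm i\sigma\delta D_e/s}$. Put $M_e=N_e+\mathrm i\sigma D_e/s$, which is $O(d^{-1/2})$ in every $L^r$. By~\eqref{eq:flip} and~\eqref{eq:deriv},
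\begin{align*}
\E[(G_e-p_e)H_e]&=p_e(1-p_e)\big(\E[H_e\mid G_e=1]-\E[H_e\mid G_e=0]\big)\\
&=p_e(1-p_e)\big(\E[H_eM_e]+O(\bar D_e/d)\big).
\end{align*}
Divide by $s$ and sum over $e$. The error terms total $O(s\sqrt n/d)=O(d^{-1/2})$. Replacing $p_e(1-p_e)$ by $s^2$ on the pairs inside $C^*$ costs another $O(d^{-1/2})$. Thus
\[
\E\big[gXe^{\mathrm i\sigma X}\big]=\E\Big[ge^{\mathrm i\sigma X}\Big(s\sum_eD_eN_e+\mathrm i\sigma\sum_eD_e^2\Big)\Big]+o(1).
\]
For $r<t$ we have $Dv_r=0$, because $v_r$ is orthogonal to both $v_t$ and $h$. Hence
\[
\gamma s\sum_eD_eN_e=\sum_{r<t}\Big(\ip{Z_r}{Dv_r}-\sum_iD_{ii}v_{r,i}Z_{r,i}\Big)=O(1/n)\quad\text{in }L^1.
\]
It follows that $\psi'(\sigma)=-\sigma(t_1^2+t_2^2)\psi(\sigma)+o(1)$, and so $\psi(1)=\E[g]\,e^{-(t_1^2+t_2^2)/2}+o(1)$. The vector $Z_t$ is independent of $X$ and of the past. By~\eqref{eq:resid}, uniformly in $g$, $u$ and $u'$,
\[
\E\big[ge^{\mathrm i(t_1R_{t,u}+t_2R_{t,u'})}\big]=\E[g]\,e^{\mathrm ia_t(t_1x_u+t_2x_{u'})-(1+\gamma^2)(t_1^2+t_2^2)/2}+o(1).
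\]
Consequently, for bounded functions $g_u$ of the past, the average of
\[
g_u\big(e^{\mathrm it_1R_{t,u}}-e^{\mathrm ia_tt_1x_u-(1+\gamma^2)t_1^2/2}\big)
\]
over either class of nodes has second moment $o(1)$. So the empirical characteristic functions converge, which completes the induction.

\emph{Step 3: choosing $\gamma$.} The statistic $z^t$ has the limit laws stated in the lemma, with $\vartheta'=\vartheta_t$. Without the truncation at $\gamma^{-1}$, we would have $\E_1F_t=\Lambda e^{\vartheta_{t-1}}$. Also $\vartheta_t\ge\vartheta_{t-1}$. By~\eqref{eq:growth}, Fatou's lemma and induction on $t$, we get $\liminf_{\gamma\to0}\vartheta_t\ge\tau_t$. So a small enough $\gamma$ gives $\vartheta_{t_0}\ge\vartheta$.
\end{proof}

For part (b) of the theorem, take $\vartheta$ close to $\tau^*(\lambda_0\Lambda)$. Output the nodes accepted by the likelihood ratio test based on $(\ell(y_u),z_u)$, at a level slightly below $\alpha$. This set has at most $\alpha n$ nodes with high probability; otherwise output the empty set.

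\subsection{The Second Phase}

Suppose that $\lambda_0\Lambda>1/e$, and fix $\delta\in(0,\frac12)$ with $(1-\delta)\lambda_0\Lambda>1/e$. Let $\nu=\log(n/K)$ and $\varepsilon^2=\nu^3/d$. Note that $\nu\to\infty$, $\nu=O(\log d)$ and $K=\Omega(\sqrt n)$. Take fixed disjoint sets of nodes $V_0,V_1,\dots$, with $|V_0|=\lfloor(1-\delta)n\rfloor$ and $|V_j|=\lfloor\delta2^{-j}n\rfloor$ for $j\ge1$.

We construct sets $B_j\subset V_j$ such that, with high probability,
\begin{equation}\label{eq:inv}
|B_j|\le n/g_j,\qquad|B_j\cap C^*|\ge k_j:=\delta2^{-j}K/4,
\end{equation}
for numbers $g_j\le\nu^3$ defined below. The subgraph on $V_0$ has signal-to-noise ratio tending to $(1-\delta)\lambda_0$. Apply Lemma~\ref{lem:se} to it with a large $\vartheta$, and keep the nodes with $z_u>\sqrt{\vartheta'}/2$. This gives $B_0$, with $g_0$ as large a constant as we wish.

Given $B_j$, consider a node $u\notin V_j$ whose pairs with $B_j$ have not been measured. Measure $\sum_{i\in B_j}G_{ui}$ with weight $\varepsilon$, and divide the answer by $\varepsilon$. Accept $u$ if the result exceeds $q|B_j|+\Delta/2$, where $\Delta=(p-q)k_j=\Omega(2^{-j}\sqrt d)$. By Bernstein's inequality and the Gaussian tail bound, the label of $u$ is misjudged with probability at most
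\[
2\exp\Big(-\Omega\Big(\min\Big\{\frac{\Delta^2}{p|B_j|},\ \Delta,\ \Delta^2\varepsilon^2\Big\}\Big)\Big)\le e_j:=2\exp(-c_14^{-j}g_j).
\]
Here $c_1>0$ does not depend on $g_0$. Given the labels and the past, these errors are independent over $u$.

Let $B_{j+1}$ be the set of accepted nodes of $V_{j+1}$, and put
\[
g_{j+1}=\min\big\{\nu^3,\ \tfrac18\exp(c_14^{-j}g_j)\big\}.
\]
Let $J$ be the first index with $g_J=\nu^3$, and put $h_j=c_14^{-j}g_j$. If $g_0$ is large enough, induction gives $h_j\ge h_0+3j$ and $h_{j}\ge e^{h_{j-1}/2}$ for $1\le j<J$. Hence $J=O(\log^*\nu)$, and $e_j\le\frac14$ for all $j\le J$. Also $J\to\infty$, because $\nu\to\infty$.

By Chernoff bounds, except with probability $e^{-\Omega(2^{-j}K)}$, the set $B_{j+1}$ contains at least $k_{j+1}$ members and has size at most $2e_jn+2K\le n/g_{j+1}$. So~\eqref{eq:inv} holds for all $j\le J$ with high probability.

Finally, test every node outside $V_{J-1}\cup V_J$ against $B_J$, and output the accepted nodes. None of these pairs has been measured before. Since $4^J\le\nu$ for large $n$, we have $e_J\le2e^{-c_1\nu^2}=o(K/n)$. The set $V_{J-1}\cup V_J$ contains $o(K)$ members in expectation. Hence $|\hat C\triangle C^*|=o(K)$ with high probability.

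Each pair is measured either only in the first phase, or at most once in the second. So the budget is respected, and part (a) follows. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

For part (b), run the algorithm of Appendix~\ref{app:ach} with $\hat G=Y$, $\chi=\mu$, $s=1$ and $d=n$, simulating the noise. Step 2 of Lemma~\ref{lem:se} is now immediate, since $(\mathrm{Id}-P_t)Wv_t$ has law $\mathcal N(0,\mathrm{Id}-P_t)$ given the past. In the second phase, take $\Delta=\mu k_j$, use the threshold $\Delta/2$, and replace Bernstein's inequality by the Gaussian tail bound.

We turn to part (a). We may take $\tau\le1$, so that $\lambda_0\Lambda e^\tau<\tau$. We fix the internal randomness, count the output as a last query, and take the queries $v_1,\dots,v_m$ to be orthonormal. Let $P_t$ be the projection onto the span of the first $t$ queries. It suffices to prove that
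\begin{equation}\label{eq:gaussgoal}
\mu^2\|P_mx\|^2\le\tau\quad\text{with probability tending to one.}
\end{equation}
The last claim of (a) then follows by taking $v=\one_{\hat C}/|\hat C|^{1/2}$.

Put $n_0=K^2/n=\lambda/\mu^2$, which is bounded away from zero. By adding queries we may assume $m\ge n_0$. In both cases of the theorem, $m=o(K)$.

\subsection{A Bound on the Posterior}

The matrix $W$ is standard Gaussian for the inner product $\frac12\mathrm{tr}(MM')$. The first $t$ products reveal the projection $\Pi_t$ of $Y$ onto the orthogonal complement of the matrices $(\mathrm{Id}-P_t)M(\mathrm{Id}-P_t)$. For indicator vectors $x$ and $x'$, a direct calculation gives
\begin{equation}\label{eq:cov}
\ip{\Pi_t(\mu xx^{\mathsf T})}{\Pi_t(\mu x'x'^{\mathsf T})}=\mu^2\Big(\ip x{x'}\ip{P_tx}{P_tx'}-\tfrac12\ip{P_tx}{P_tx'}^2\Big)\le\mu^2\ip x{x'}\|P_tx\|\|P_tx'\|.
\end{equation}

Let $\mathbb Q$ be the law of the data when there is no community. Let $N(x)$ be the last $t\le m$ with $\mu^2\|P_tx\|^2\le\tau$; this is a stopping time. Let $L(x)$ be the likelihood ratio, against $\mathbb Q$, of the side information and the first $N(x)$ answers. Define $\Prob^*$ by drawing $x$ from the prior and then the data from $L(x)\,d\mathbb Q$. This law agrees with the true one on the event in~\eqref{eq:gaussgoal}. So it suffices to prove~\eqref{eq:gaussgoal} under $\Prob^*$.

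For integers $j\ge0$ put $h(j)=\E_U[\ell^j]\,e^{\tau j(j-1)/2}$. This function is nondecreasing, with $h(0)=h(1)=1$ and $h(2)=\Lambda e^\tau$.

\begin{lemma}\label{lem:laplace}
Let $r\ge2$ be an integer and $r'=r/(r-1)$. Let $w\in[0,\infty)^n$ be a function of the data with $\|w\|_{r'}\le\omega$, where $\omega$ is a constant. Then, with $\Prob^*$-probability at least $1-e^{-M}$,
\[
\sum_{i\in C^*}\log(1+w_i)\le rh(r)n_0+\kappa\,(nh(r))^{1/r}\omega+M.
\]
\end{lemma}

\begin{proof}
Let $x^1,\dots,x^r$ be independent draws from the prior, and let $n_i=\sum_ax_i^a$. By Lemma~\ref{lem:gauss} and~\eqref{eq:cov},
\[
\E_{\mathbb Q}\prod_aL(x^a)\le\prod_i\E_U[\ell^{n_i}]\cdot\exp\Big(\tau\sum_{a<b}\ip{x^a}{x^b}\Big)=\prod_ih(n_i).
\]
The variables $x_i^a$ are negatively associated. So the mean of a product of nonnegative nondecreasing functions of disjoint groups of them is at most the product of the means~\cite{JP}. For $S\subset[n]$, let $Z_S$ be the prior average of $L(x)\one\{S\subset C^*\}$. We obtain
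\[
\E_{\mathbb Q}Z_S^r\le\big(\kappa^rh(r)\big)^{|S|}\big(1+r^2\kappa^2h(r)\big)^n.
\]
Now apply H\"older's inequality separately for each size $j=|S|$:
\begin{align*}
\E^*\prod_{i\in C^*}(1+w_i)=\sum_S\E_{\mathbb Q}\Big[Z_S\prod_{i\in S}w_i\Big]
&\le e^{rh(r)n_0}\sum_{j\ge0}\Big(\frac{(n\kappa^rh(r))^j}{j!}\Big)^{1/r}\Big(\frac{\omega^{r'j}}{j!}\Big)^{1/r'}\\
&=\exp\big(rh(r)n_0+\kappa(nh(r))^{1/r}\omega\big).
\end{align*}
Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of~\eqref{eq:gaussgoal}}

Fix a small $\gamma>0$. Let $\Gamma=\Gamma_n\to\infty$ slowly enough for the estimates below, and put $\theta=\Gamma m\mu$. Take a fixed $\gamma$-net of the unit sphere of $\R^m$, of size at most $(3/\gamma)^m$. Map it into the range of $P_m$ through the basis $v_1,\dots,v_m$. For a vector $v$ in this net, let $H_v=\{i:\theta|v_i|>\gamma\}$, so that $|H_v|\le\theta^2/\gamma^2$.

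We apply Lemma~\ref{lem:laplace} twice to each $v$, with $M=\sqrt\Gamma\,m$. By a union bound, all the resulting inequalities hold together with probability tending to one.

First take $r=2$ and $w_i=\theta|v_i|\one\{i\notin H_v\}$. Since $\log(1+w_i)\ge(1-\gamma)w_i$,
\begin{equation}\label{eq:light}
\mu\sum_{i\in C^*\setminus H_v}|v_i|\le\frac{\sqrt{\lambda\Lambda e^\tau}+o(1)}{1-\gamma}.
\end{equation}
Next take $r=3$ and $w=e^\Gamma\one_{H_v}$. We have $\kappa n^{1/3}\theta^{4/3}=\Gamma^{4/3}m(\lambda^2m/K)^{1/3}$ and $m=o(K)$. Hence
\begin{equation}\label{eq:count}
|C^*\cap H_v|=O(m/\sqrt\Gamma).
\end{equation}

We claim that, uniformly over the net,
\begin{equation}\label{eq:heavy}
\mu\sum_{i\in C^*\cap H_v}|v_i|=o(1).
\end{equation}
If $m=O(n_0)$, this follows from~\eqref{eq:count} and Cauchy--Schwarz, because $\mu^2n_0=\lambda$.

Suppose instead that $m\le K^{1/2-c}$. Let $\pi_i=(P_m)_{ii}$, so that $v_i^2\le\pi_i$ and $\sum_i\pi_i=m$. Put $\pi=mK^{c-1}$ and $B=\{i:\pi_i>\pi\}$. Since $K=\Omega(\sqrt n)$, there is a fixed $r$ with $n^{1/r}\le K^{c/2}$ for large $n$.

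Apply Lemma~\ref{lem:laplace} with $M=\sqrt\Gamma\,n_0$ to the two vectors $e^\Gamma\one_B$ and $(\one\{i\notin B\}\pi_i/\pi)_i$. Their $r'$-norms are at most $e^\Gamma K^{1-c}$, and $\kappa n^{1/r}K^{1-c}\le n_0K^{-c/2}$. So with high probability,
\[
|C^*\cap B|=O(n_0/\sqrt\Gamma),\qquad\sum_{i\in C^*\setminus B}\pi_i=O(\sqrt\Gamma\,n_0\pi).
\]
By Cauchy--Schwarz, the members in $B$ contribute at most $\mu|C^*\cap B|^{1/2}=o(1)$ to~\eqref{eq:heavy}. By~\eqref{eq:count}, the other members contribute $O(\mu\sqrt{mn_0\pi})=O(K^{-c/2})$. This proves~\eqref{eq:heavy}.

Combining~\eqref{eq:light} and~\eqref{eq:heavy}, and passing from the net to the sphere, we get
\[
\mu\|P_mx\|\le(1-\gamma)^{-2}\sqrt{\lambda_0\Lambda e^\tau}+o(1).
\]
For small $\gamma$ the right side is less than $\sqrt\tau$. This proves~\eqref{eq:gaussgoal}. \hfill$\blacksquare$

\end{document}
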